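\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{The Euler number of OG$10$ from the exceptional divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that hyper-K\"ahler manifolds of OG10 type have Euler characteristic $176{,}904$, by applying hard Lefschetz to the exceptional divisor of O'Grady's resolution. The proof uses neither a Lagrangian fibration nor enumerative geometry, and it also yields all the Betti numbers.
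\end{abstract}

\maketitle

\section{Introduction}

The known compact hyper-K\"ahler manifolds are the deformations of Beauville's two series \cite{Beau} and of two examples found by O'Grady. The ten-dimensional example \cite{OG10}, whose deformations are said to be of OG10 type, is a symplectic resolution $Z\to M$ of a moduli space of sheaves on a $K3$ surface $S$. The topology of the smooth part of $M$ is hard to access, whereas the singular locus is just the symmetric square of the Hilbert scheme $S^{[2]}$. In this note we show that the part of $Z$ lying over the singular locus, together with general facts on hyper-K\"ahler cohomology, is enough to prove the following theorem of Mozgovoy \cite{Moz}, reproved by Hulek, Laza and Sacc\`a \cite{HLS}.

\begin{thm}\label{mainthm}
Every hyper-K\"ahler manifold of OG10 type has Euler characteristic $176{,}904$.
\end{thm}

We use the following facts about the cohomology of $Z$. Its second Betti number is $24$ \cite{Rap}. Hence, by Looijenga--Lunts \cite{LL} and Verbitsky \cite{Ver}, $H^*(Z,\C)$ is a representation of $\so(26)$, in which the subring generated by $H^2$ is the irreducible module $V_{(5)}$. Finally, the Betti numbers of any hyper-K\"ahler manifold of dimension $2n$ satisfy Salamon's relation \cite{Sal}:
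\begin{equation}\label{salamon}
\sum_{k=0}^{4n}(-1)^k\bigl(n-3(k-2n)^2\bigr)\,b_k=0 .
\end{equation}

The idea of the proof is that the exceptional divisor $E\subset Z$, although far from ample, has non-zero Beauville--Bogomolov square and therefore satisfies hard Lefschetz. Thus $H^k(Z)$ injects into $H^k(E)$ for $k<10$, and the latter group is easy to compute. This leaves room only for small summands besides $V_{(5)}$ (Prop.~\ref{small}), and all of these contribute positively to \eqref{salamon}. One explicit class supported on $E$ shows that $V_{(2,2)}$ is among them (Prop.~\ref{twotwo}). Its contribution exactly cancels that of $V_{(5)}$, so there is no other summand, and
\[
\chi(Z)=\dim V_{(5)}+\dim V_{(2,2)}=139{,}230+37{,}674=176{,}904 .
\]

Let us compare this with the earlier proofs that we know, all of which go through a Lagrangian fibration. Mozgovoy analyzes moduli spaces of sheaves on reducible and non-reduced curves. The proof in \cite{HLS} combines the compactified intermediate Jacobian fibration of \cite{LSV}, a study of compactified Prym varieties, and Kazarian's count \cite{Kaz} of the $5$-tangent hyperplanes to a cubic fourfold. De Cataldo, Rapagnetta and Sacc\`a \cite{dCRS} obtain all the Hodge numbers from a refinement of Ng\^o's support theorem. As noted in \cite[Rem.~4.2]{SM}, these also follow from the $\chi$-independence of BPS cohomology, recently proved in \cite{DHKSV}. In the present argument, the only geometry needed is the description of the singular locus of $M$ and of the two kinds of fibers over it.

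The closest earlier work is that of Green, Kim, Laza and Robles \cite[Thm.~3.26]{GKLR}. They found the decomposition $H^*(Z)=V_{(5)}\oplus V_{(2,2)}$, also using \eqref{salamon}, but they take as input the Euler number and the vanishing of odd cohomology (proved in \cite{dCRS,FFZ}). Here both are deduced from the restriction to $E$. The method of evaluating \eqref{salamon} one irreducible summand at a time comes from the work of Sawon \cite{Saw} and Kim--Laza \cite{KL} on bounds for $b_2$. The Betti numbers of $E$ were computed by Bertini and Giovenzana \cite{BG}, who use them to pass from the known cohomology of $Z$ to that of $M$. We prove what we need of these last two ingredients.

\section{O'Grady's construction of OG$10$ and its exceptional divisor}

\subsection{Preliminaries}
All cohomology is taken with complex coefficients. Let $Z$ be a hyper-K\"ahler manifold of dimension $2n$, with symplectic form $\sigma$ and Beauville--Bogomolov form $q$. Let $U$ be a hyperbolic plane and put $\fg=\so(H^2(Z)\oplus U)$. Let $h\in\fg$ have eigenvalues $\pm1$ on $U$ and $0$ on $H^2(Z)$, and let $\fg=\fg_-\oplus\fg_0\oplus\fg_+$ be the decomposition according to the eigenvalues $-1,0,1$ of $\operatorname{ad}h$. Thus $\fg_0=\C h\oplus\so(H^2(Z))$. Let $h'\in\so(H^2(Z))$ have eigenvalues $1,0,-1$ on $H^{2,0},H^{1,1},H^{0,2}$.

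\begin{thm}[{Looijenga--Lunts \cite[\S4]{LL}, Verbitsky \cite{Ver}}]\label{llv}
The Lie algebra $\fg$ acts on $H^*(Z)$ with the following properties.
\begin{enumerate}
\item On $H^{r,s}(Z)$, the element $h$ acts by $\frac{r+s}2-n$ and $h'$ acts by $\frac{r-s}2$.
\item The elements of $\fg_+$ are the operators $L_x$ of cup product with $x\in H^2(Z)$. If $q(x)\ne0$, then $L_x$ and $2h$ belong to an $\fsl_2$-triple, so $L_x$ is injective on $H^k(Z)$ for $k<2n$.
\item The subring generated by $H^2(Z)$ is the irreducible module $V_{(n)}$ of highest weight $(n,0,\dots,0)$. The product map $\Sym^kH^2(Z)\to H^{2k}(Z)$ is injective for $k\le n$.
\end{enumerate}
\end{thm}

Let $i:E\hookrightarrow Z$ be an effective divisor, possibly singular, with class $e\in H^2(Z)$. There is a Gysin map $i_*:H^k(E)\to H^{k+2}(Z)$. Indeed, choose a neighborhood $N$ which deformation retracts onto $E$, and multiply classes in $H^k(E)=H^k(N)$ by the class of the divisor in $H^2(N,N\setminus E)$. The product lies in $H^{k+2}(N,N\setminus E)=H^{k+2}(Z,Z\setminus E)$, which maps to $H^{k+2}(Z)$. By construction,
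\begin{equation}\label{gysin}
i_*1=e,\qquad i_*(a\cdot i^*x)=i_*(a)\cdot x,\qquad i^*i_*a=a\cdot i^*e .
\end{equation}
In particular $L_e=i_*i^*$, and Theorem \ref{llv}(2) gives:

\begin{cor}\label{inject}
If $q(e)\neq0$, then $i^*:H^k(Z)\to H^k(E)$ is injective for $k<2n$. \qed
\end{cor}

\subsection{The construction of OG10}
Let $S$ be a projective $K3$ surface of Picard number one, and let $M$ be the moduli space of semistable sheaves on $S$ of rank $2$ with $c_1=0$ and $c_2=4$. Put $Y=S^{[2]}$. This fourfold has no odd cohomology, and its even Betti numbers are $1,23,276,23,1$ (see \cite{Go}).

\begin{thm}[{O'Grady \cite{OG10}, Lehn--Sorger \cite[Thms.~1.1, 2.1, 4.5]{LS}}]\label{ogrady}
The reduced singular locus of $M$ is $\Sigma\cong\Sym^2Y$. The blow-up $\pi:Z\to M$ of $\Sigma$ is a ten-dimensional hyper-K\"ahler manifold. The fibers of $\pi$ are smooth quadric threefolds over the diagonal $\Delta\cong Y$, and are isomorphic to $\bP^1$ over $\Sigma\setminus\Delta$.
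\end{thm}

Manifolds of OG10 type are by definition the deformations of $Z$, so it suffices to compute $\chi(Z)$. From now on $E$ is the exceptional divisor of $\pi$, and $f:E\to\Sigma$ is the projection.

Corollary \ref{inject} applies to $E$. To see this, let $a$ be the pullback of an ample class on $M$. Then $\int a^{10}>0$, while $\int a^9e=0$ because $\dim\Sigma=8$. Fujiki's relation, which says that $\int x^{10}$ is a fixed positive multiple of $q(x)^5$, gives $q(a)>0$ and $q(a,e)=0$. Since $e\ne0$ and $q$ has signature $(1,21)$ on real $(1,1)$-classes, we get $q(e)<0$.

\subsection{The cohomology of the exceptional divisor}
Set $\eta=i^*e\in H^2(E)$.

\begin{lemma}\label{leray}
For every $k$ we have
\[
b_k(E)=b_k(\Sigma)+b_{k-2}(\Sigma)+b_{k-4}(Y)+b_{k-6}(Y),
\]
and the map $H^k(\Sigma)\oplus H^{k-2}(\Sigma)\to H^k(E)$, $(\alpha,\alpha')\mapsto f^*\alpha+\eta\cdot f^*\alpha'$, is injective.
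\end{lemma}

\begin{proof}
The class $-\eta$ is ample on the fibers of $f$, so their cohomology rings are $\C[\eta]/(\eta^2)$ over $\Sigma\setminus\Delta$ and $\C[\eta]/(\eta^4)$ over $\Delta$. By proper base change, the global sections $\eta^j$ give isomorphisms
\[
R^0f_*\C\cong R^2f_*\C\cong\C_\Sigma,\qquad R^4f_*\C\cong R^6f_*\C\cong\C_\Delta,
\]
and the other direct images vanish. Both $H^*(\Delta)$ and $H^*(\Sigma)=\Sym^2H^*(Y)$ are concentrated in even degrees, so the Leray spectral sequence degenerates. This gives the formula. The injectivity follows because the spectral sequence is multiplicative and $\eta$ generates $R^2f_*\C$.
\end{proof}

The next two corollaries contain everything that we will use about $E$.

\begin{cor}\label{bounds}
The odd cohomology of $Z$ vanishes, $b_6(Z)\le 6{,}947$, and $b_8(Z)\le45{,}426$.
\end{cor}

\begin{proof}
From $H^*(\Sigma)=\Sym^2H^*(Y)$ we find
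\[
b_4(\Sigma)=276+\tbinom{24}2=552,\quad b_6(\Sigma)=23+23\cdot276=6{,}371,\quad b_8(\Sigma)=1+23^2+\tbinom{277}2=38{,}756 .
\]
By Lemma \ref{leray}, $E$ has no odd cohomology, and
\[
b_6(E)=6{,}371+552+23+1=6{,}947,\qquad b_8(E)=38{,}756+6{,}371+276+23=45{,}426 .
\]
Now apply Corollary \ref{inject} and Poincar\'e duality on $Z$.
\end{proof}

\begin{cor}\label{class}
There is a non-zero class $\beta\in H^6(Z)$ with $\sigma\beta=0$.
\end{cor}

\begin{proof}
By Lemma \ref{leray}, $H^2(E)=f^*H^2(\Sigma)\oplus\C\eta$. On a fiber $\bP^1$ the class $\sigma$ vanishes and $\eta$ does not. Hence $i^*\sigma=f^*(y_1+y_2)$, where $y_1=y\otimes1$ and $y_2=1\otimes y$ for some $y\in H^2(Y)$. Corollary \ref{inject} shows that $y\neq0$. Since $\sigma^6=0$ and $f^*$ is injective, $(y_1+y_2)^6=0$. The K\"unneth component $20\,y^3\otimes y^3$ of this class must vanish, so $y^3=0$. Put
\[
\alpha=y_1^2-y_1y_2+y_2^2\in H^4(\Sigma),\qquad \beta=i_*f^*\alpha .
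\]
Then $\alpha\ne0$, so $i^*\beta=\eta\cdot f^*\alpha\neq0$ by \eqref{gysin} and Lemma \ref{leray}. On the other hand, $\sigma\beta=i_*f^*(y_1^3+y_2^3)=0$.
\end{proof}

\section{The irreducible summands of the cohomology}

\subsection{Representations of $\so(26)$}
Since $b_2(Z)=24$, we have $\fg=\so(26)$. Choose a Cartan subalgebra containing $h$ and $h'$, with standard coordinates $\eps_1,\dots,\eps_{13}$, so that a weight $\lambda=(\lambda_1,\dots,\lambda_{13})$ takes the values $\lambda_1$ on $h$ and $\lambda_2$ on $h'$. The positive roots are $\eps_j\pm\eps_k$ with $j<k$, and the Weyl group permutes the coordinates and changes an even number of signs. A class of weight $\lambda$ has degree $10+2\lambda_1$. As there is no odd cohomology, $\lambda_1$ is an integer, and hence so is every $\lambda_j$.

We write $V_\mu$ for the irreducible module of highest weight $\mu$, where $\mu_1\ge\dots\ge\mu_{12}\ge|\mu_{13}|$, and we put $|\mu|=\sum_j|\mu_j|$. Final zeros are omitted, and $1^m$ stands for $m$ entries equal to $1$. We use three standard facts (see \cite{FH}).
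\begin{itemize}
\item[(a)] A dominant weight $\lambda$ occurs in $V_\mu$ if $\mu-\lambda$ is a sum of positive roots.
\item[(b)] The lowest degree in $V_\mu$ is $10-2\mu_1$. The part of that degree has the dimension of the irreducible $\so(24)$-module of highest weight $(\mu_2,\dots,\mu_{13})$.
\item[(c)] For $N\geq5$, the irreducible $\so(N)$-modules of highest weights $(5)$, $(2,1)$ and $(2,2)$ have dimensions
\[
\tbinom{N+4}5-\tbinom{N+2}3,\qquad \tfrac13N(N^2-4),\qquad \tfrac1{12}N(N+1)(N+2)(N-3).
\]
\end{itemize}
The following lemma (cf.\ \cite{KL}) computes the contribution of a summand $V_\mu$ to \eqref{salamon}.

\begin{lemma}\label{casimir}
Let $c(\mu)=\sum_j\mu_j(\mu_j+26-2j)$. Then $\tr(h^2\mid V_\mu)=c(\mu)\dim V_\mu/325$.
\end{lemma}

\begin{proof}
Let $B(u,v)=\frac12\tr(uv\mid\C^{26})$, so that $B(h,h)=1$. The Casimir operator of $B$ acts on $V_\mu$ by $c(\mu)$. Since $\fg$ is simple, $\tr(uv\mid V_\mu)=tB(u,v)$ for a constant $t$. Summing over a pair of dual bases of $\fg$ gives $c(\mu)\dim V_\mu=t\dim\fg=325\,t$.
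\end{proof}

\subsection{The complement of the Verbitsky component}
Write $H^*(Z)=V_{(5)}\oplus W$ as $\fg$-modules, where $V_{(5)}$ is the subring generated by $H^2(Z)$, and put $W^k=W\cap H^k(Z)$. Then $W^0=W^2=0$. By Corollary \ref{bounds} and Theorem \ref{llv}(3),
\begin{equation}\label{room}
\dim W^6\le6{,}947-\tbinom{26}3=4{,}347,\qquad \dim W^8\le45{,}426-\tbinom{27}4=27{,}876 .
\end{equation}

\begin{prop}\label{small}
Every summand $V_\mu$ of $W$ satisfies $\mu_1\le3$ and $|\mu|\le5$. In particular, $c(\mu)\le135$.
\end{prop}

\begin{proof}
The bound $\mu_1\le3$ follows from (b) and $W^0=W^2=0$. Suppose that $|\mu|\ge6$. We show that $W^8$ is then too large.

If $\mu_1=1$, then by (b) the degree $8$ part of $V_\mu$ has dimension $\binom{24}{|\mu|-1}$, or half of this when $|\mu|=13$. This is at least $\binom{24}5=42{,}504$, contrary to \eqref{room}.

If $\mu_1\ge2$, let $\lambda=(2,1^m)$, where $m\in\{4,5\}$ has the parity of $|\mu|$. Put $s_j=\sum_{k\le j}(\mu_k-\lambda_k)$. The coefficients of $\mu-\lambda$ in the basis of simple roots are $s_1,\dots,s_{11}$ and $\frac12(s_{12}\pm\mu_{13})$. They are integers by the choice of $m$. They are non-negative because $\mu_1+\dots+\mu_j\ge\min(j+1,|\mu|)\ge\lambda_1+\dots+\lambda_j$ for $j\le11$, and $s_{12}=s_{11}+\mu_{12}\ge|\mu_{13}|$. By (a), the whole Weyl orbit of $\lambda$ occurs in $V_\mu$. Counting the weights in this orbit with first coordinate $-1$ gives
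\[
\dim W^8\ \ge\ 12\tbinom{11}{m-1}2^m\ \ge\ 31{,}680,
\]
again contrary to \eqref{room}.

Thus $|\mu|\le5$. It follows that $0\le\mu_j\le3$ for all $j$, and so $c(\mu)\le27|\mu|\le135$.
\end{proof}

\begin{prop}\label{twotwo}
The module $W$ contains $V_{(2,2)}$.
\end{prop}

\begin{proof}
A class of type $(r,s)$ and weight $\lambda$ has $\lambda_1+\lambda_2=r-5$. The classes with $r=0$ are polynomials in $\bar\sigma$, so they lie in $V_{(5)}$. Hence $\lambda_1+\lambda_2\ge-4$ on $W$, and by Weyl symmetry
\begin{equation}\label{level}
|\lambda_1|+|\lambda_2|\le4\quad\text{for every weight $\lambda$ of $W$.}
\end{equation}

The operator $L_\sigma$ raises both $\lambda_1$ and $\lambda_2$ by $1$, so it is a root vector for $\eps_1+\eps_2$. It has a non-zero kernel on $H^6(Z)$ by Corollary \ref{class}, but it is injective on $\Sym^3H^2(Z)$ by Theorem \ref{llv}(3). Therefore it kills a non-zero weight vector $v$ of degree $6$ in some summand $V_\mu$ of $W$. Let $\lambda$ be the weight of $v$, so that $\lambda_1=-2$. Since $v$ is a highest weight vector for the $\fsl_2$ of the root $\eps_1+\eps_2$, we have $\lambda_1+\lambda_2\ge0$. By \eqref{level}, $\lambda_2=2$.

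Thus $v$ spans a trivial representation of this $\fsl_2$, and it is also killed by the root vector for $-\eps_1-\eps_2$. The other root vectors in $\fg_-$ kill $v$ by \eqref{level}, since they would produce a weight with first coordinate $-3$ and second coordinate at least $2$. So $\fg_-v=0$. By the Poincar\'e--Birkhoff--Witt theorem, $V_\mu$ is generated from $v$ by $\fg_0\oplus\fg_+$, and hence its lowest degree is $6$. This means that $\mu_1=2$. As $\mu_1+\mu_2\ge|\lambda_1|+|\lambda_2|=4$, also $\mu_2=2$.

By Proposition \ref{small}, $\mu$ is $(2,2)$ or $(2,2,1)$. In the second case (b) and (c) give $\dim W^6\ge\frac13\cdot24\cdot572=4{,}576$, contrary to \eqref{room}.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{mainthm}}

Since $Z$ has no odd cohomology, relation \eqref{salamon} says that $5-12h^2$ has trace zero on $H^*(Z)$. By Lemma \ref{casimir}, the numbers
\[
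\delta(\mu)=\bigl(1625-12\,c(\mu)\bigr)\dim V_\mu
\]
therefore add up to zero as $V_\mu$ runs over the irreducible summands of $H^*(Z)$, counted with multiplicity. By Proposition \ref{twotwo}, we can write $H^*(Z)=V_{(5)}\oplus V_{(2,2)}\oplus W'$ with $W'\subset W$. We have $c(5)=145$ and $c(2,2)=100$, so (c) gives
\[
\delta(5)=-115\cdot139{,}230=-16{,}011{,}450,\qquad \delta(2,2)=425\cdot37{,}674=16{,}011{,}450 .
\]
Hence the sum of the $\delta(\mu)$ over the summands of $W'$ is zero. Each term is positive by Proposition \ref{small}, because $12\cdot135=1620<1625$. Thus $W'=0$, and $\chi(Z)=139{,}230+37{,}674=176{,}904$. \qed

\begin{rem}
We have reproved the decomposition $H^*(Z)=V_{(5)}\oplus V_{(2,2)}$ of \cite{GKLR}, and with it the Betti numbers of \cite{dCRS}. Indeed, $\dim W^6=299$ by (b), and Lemma \ref{casimir} gives $8\dim W^6+2\dim W^8=11{,}592$, so that $\dim W^8=4{,}600$. Consequently
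\[
b_4=300,\qquad b_6=2{,}899,\qquad b_8=22{,}150,\qquad b_{10}=126{,}156 .
\]
\end{rem}

\end{document}
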